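\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sw}[1]{^{(#1)}}

\begin{document}

\noindent{\LARGE\bf A short proof that Hopf-cyclic complexes\\[1mm]
with coefficients are cyclic}

\bigskip\noindent\hrulefill\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract.}
Hajac, Khalkhali, Rangipour and Sommerh\"auser proved that the cyclic
operator for module coalgebras descends to the invariant complex exactly when
the coefficients are anti-Yetter-Drinfeld, and that stable coefficients then
give a cocyclic module. We simplify the proof by establishing periodicity
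first. Read through Connes' duality, the invariant complex is a plain bar
construction, whose faces and degeneracies do not involve the coaction. Once
the cyclic operator is well defined and periodic, every other relation is
either visible or formal. No paracyclic module, bicomodule, distributive law
or trace functor is needed. The argument also covers module algebras, the two
pairings with $0$-cocycles, and comodule algebras.

\medskip\noindent
{\normalsize\bf Une preuve courte de la cyclicit\'e des complexes
Hopf-cycliques \`a coefficients}

\smallskip\noindent{\bf R\'esum\'e.}
Nous simplifions la preuve du th\'eor\`eme de Hajac, Khalkhali, Rangipour et
Sommerh\"auser sur les coefficients anti-Yetter-Drinfeld stables. Il suffit de
v\'erifier que l'op\'erateur cyclique est bien d\'efini et p\'eriodique; les
autres relations sont \'evidentes ou formelles.\par}

\noindent\hrulefill\bigskip

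\noindent{\bf Version fran\c{c}aise abr\'eg\'ee.}
Pour un $H$-module cog\`ebre $C$, la co\"unit\'e et le coproduit font de
$M\ot_HC^{\ot(n+1)}$ un module simplicial. La rotation (\ref{rho}) y est bien
d\'efinie pour tous $C$ et $n$ si et seulement si $M$ v\'erifie (\ref{ayd}).
Si $M$ est de plus stable, sa puissance $(n+1)$-i\`eme est l'identit\'e, et le
lemme~\ref{test} fournit la structure cocyclique (th\'eor\`eme~\ref{main}).
Les alg\`ebres et les appariements se traitent de la m\^eme mani\`ere.

\section*{Introduction}

The cyclic cohomology of Hopf algebras goes back to Connes and Moscovici,
whose direct proof of the relation $\tau_n^{n+1}=\id$ is a substantial
computation \cite{cm99}. Passing to invariant complexes makes this relation
transparent (see \cite{cr}), and it led in \cite{hkrs} to a theory with
coefficients. The main theorem there, \cite[Theorem~2.1]{hkrs}, identifies the
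admissible coefficients $M$ and makes $M\ot_HC^{\ot(n+1)}$ a cocyclic module
for each module coalgebra $C$. Its proof has three layers. A bicomodule
structure on $M\ot C$ makes the auxiliary complex $M\ot C^{\ot(n+1)}$
cosimplicial. Next come the paracyclic relations on this complex, whose
verification is left to the reader. Last, the operators are pushed to the
quotient, where $\tau_n$ is periodic. Later proofs replace the first two layers
by general theory: transposition maps \cite{kay}, distributive laws \cite{bs},
or trace functors and centres of bimodule categories \cite{kal,hks,kow}. There
the relations that carry a structure map around the circle are obtained from
further axioms on the twist, which must in turn be verified.

Our aim is to remove the first two layers by doing the third one first. We
work on the quotient from the start, with the counits as faces and the
coproducts as degeneracies. The cyclic operator twists only the first tensor
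factor, so it visibly shifts every face and degeneracy acting on another
factor. Periodicity then forces all the remaining relations. Thus the cocyclic
structure costs two one-line computations, (\ref{descent}) and (\ref{period}).
Section~1 proves the formal lemma behind this, which involves no Hopf algebra.
Section~2 proves the main theorem, and deduces its version for module algebras
and the pairings of \cite{hkrs}. Section~3 repeats the two computations for
comodule algebras.

The theorems are those of \cite{hkrs}, and the ingredients also have
precedents. Lemma~\ref{test} combines Connes' self-duality of the cyclic
category \cite{c83} with the known redundancy of two of its defining relations
(see \cite[\S6.1]{l} and \cite[\S2.1]{hks}). The bar construction appears as
the cyclic dual of the Hopf-cyclic complex in \cite{js,kr,bs}. The
computations (\ref{descent}) and (\ref{period}) and the map (\ref{lambda})
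are, in substance, in \cite{hkrs}, and the product (\ref{star}) is Rangipour's
\cite{r}. What we contribute is the order of the argument, which leaves
nothing else to verify.

Throughout, $H$ is a Hopf algebra over a field $k$ with bijective antipode $S$
(Theorem~\ref{main} does not use bijectivity). Algebras are unital and
coalgebras counital. Suppressing sums, we write $h\sw1\ot h\sw2$ for
coproducts, $m\sw{-1}\ot m\sw0$ for left coactions and $m\sw0\ot m\sw1$ for
right coactions. Tensor powers carry the diagonal action or coaction, and
$V^{\ot0}=k$ carries the trivial one. The factors of $V^{\ot(n+1)}$ are called
slots and are numbered $0,\dots,n$.

\section{A test for cyclicity}

Recall that a {\em cocyclic object} in a category consists of objects $K_n$,
$n\ge0$, with cofaces $\delta_i:K_n\to K_{n+1}$ ($0\le i\le n+1$),
codegeneracies $\sigma_j:K_{n+1}\to K_n$ ($0\le j\le n$) and operators
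$\tau=\tau_n:K_n\to K_n$ such that
\begin{gather}
\delta_j\delta_i=\delta_i\delta_{j-1}\ \ (i<j),\qquad
\sigma_j\sigma_i=\sigma_i\sigma_{j+1}\ \ (i\le j),\qquad
\sigma_j\delta_i=\begin{cases}\delta_i\sigma_{j-1}&i<j,\\ \id&i=j,\,j+1,\\
\delta_{i-1}\sigma_j&i>j+1,\end{cases}\label{cos}\\
\tau\delta_i=\delta_{i-1}\tau,\ \ \tau\sigma_i=\sigma_{i-1}\tau\ \ (i\ge1),
\qquad\tau_{n+1}\delta_0=\delta_{n+1},\qquad
\tau_n\sigma_0=\sigma_n\tau_{n+1}^2,\qquad\tau_n^{n+1}=\id.\label{cyc}
\end{gather}
A {\em cyclic object} is a cocyclic object in the opposite category. (In
\cite{hkrs} both kinds are called cyclic.) We include a full proof of the
following classical fact.

\begin{lemma}\label{test}
Let $K$ be a simplicial object with faces $d_i$ and degeneracies $s_i$.
Suppose that each $K_n$ has an endomorphism $\tau$ such that, on $K_n$,
\begin{equation}\label{hyp}
\tau^{n+1}=\id,\qquad \tau d_i=d_{i-1}\tau,\qquad\tau s_i=s_{i-1}\tau
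\qquad(1\le i\le n).
\end{equation}
Then $K$ is a cocyclic object with cyclic operator $\tau$, with cofaces
$\delta_i=s_i$ $(0\le i\le n)$ and $\delta_{n+1}=\tau s_0$ on $K_n$, and with
codegeneracies $\sigma_j=d_{j+1}$.
\end{lemma}

\begin{proof}
Using (\ref{hyp}) $n$ times gives $\tau^nd_n=d_0\tau^n$ (for $n\ge1$) and
$\tau^ns_n=s_0\tau^n$ on $K_n$. Now $\tau^n$ equals $\id$ on $K_{n-1}$,
$\tau^{-1}$ on $K_n$, and $\tau^{-2}$ on $K_{n+1}$. Hence
\[
d_n\tau=d_0,\qquad\tau^2s_0=s_n\tau\qquad\text{on }K_n.
\]
The first equality, in degree $n+1$, gives
$\tau\sigma_0=d_0\tau=\sigma_n\tau^2$. The second says that
$\tau\delta_{n+1}=\delta_n\tau$. The rest of (\ref{cyc}) holds by hypothesis
or by definition.

The identities (\ref{cos}) not containing a last coface are the simplicial
identities of $K$, renamed. The others are, on $K_n$,
\begin{align*}
\delta_i\delta_{n+1}&=\delta_i\tau\delta_0=\tau\delta_{i+1}\delta_0
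=\tau\delta_0\delta_i=\delta_{n+2}\delta_i&&(0\le i\le n+1),\\
\sigma_j\delta_{n+1}&=d_{j+1}\tau s_0=\tau d_{j+2}s_0=\tau s_0d_{j+1}
=\delta_n\sigma_j&&(0\le j<n),\\
\sigma_n\delta_{n+1}&=d_{n+1}\tau s_0=d_0s_0=\id.
\end{align*}
In the first line, $\delta_{i+1}\delta_0=\delta_0\delta_i$ is a simplicial
identity for $i\le n$, and for $i=n+1$ it is the case $i=0$ of that line.
\end{proof}

\section{Module coalgebras and module algebras}

Let $M$ be a right $H$-module and a left $H$-comodule. One calls $M$
{\em anti-Yetter-Drinfeld} if
\begin{equation}\label{ayd}
(mh)\sw{-1}\ot(mh)\sw0=S(h\sw3)m\sw{-1}h\sw1\ot m\sw0h\sw2,
\end{equation}
and {\em stable} if $m\sw0m\sw{-1}=m$. For a left $H$-module $V$, put
$K_n(V)=M\ot_HV^{\ot(n+1)}$ and denote the class of $m\ot v$ by $[m,v]$. We
wish to define a rotation of $K_n(V)$ by
\begin{equation}\label{rho}
\rho[m,x\ot y]=[m\sw0,y\ot m\sw{-1}x],\qquad x\in V,\ y\in V^{\ot n}.
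\end{equation}
A {\em module coalgebra} is a coalgebra $C$ and left $H$-module whose
coproduct $\Delta$ and counit $\varepsilon$ are $H$-linear. An example is $H$
with left multiplication. The operators of \cite{hkrs} on $K_n(C)$ are
$\tau_n=\rho$ and
\begin{equation}\label{ops}
\begin{aligned}
\delta_i[m,c_0\ot\dots\ot c_n]
&=[m,c_0\ot\dots\ot\Delta(c_i)\ot\dots\ot c_n],&&0\le i\le n,\\
\delta_{n+1}[m,c_0\ot\dots\ot c_n]
&=[m\sw0,c_0\sw2\ot c_1\ot\dots\ot c_n\ot m\sw{-1}c_0\sw1],\\
\sigma_j[m,c_0\ot\dots\ot c_n]
&=[m,c_0\ot\dots\ot\varepsilon(c_{j+1})\ot\dots\ot c_n],&&0\le j<n.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{hkrs}}]\label{main}
The operator $\tau_n=\rho$ is well defined on $K_n(C)$ for all $n$ and all
module coalgebras $C$ if and only if $M$ is anti-Yetter-Drinfeld. If $M$ is
also stable, then $\tau_n$ and (\ref{ops}) make $\{K_n(C)\}_{n\ge0}$ a
cocyclic module.
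\end{theorem}

\begin{proof}
Assume (\ref{ayd}). Formula (\ref{rho}) sends $mh\ot x\ot y$ to
\begin{equation}\label{descent}
[m\sw0h\sw2,\;y\ot S(h\sw3)m\sw{-1}h\sw1x]
=[m\sw0,\;h\sw2y\ot m\sw{-1}h\sw1x],
\end{equation}
where we moved $h\sw2$ across $\ot_H$ and cancelled the antipode. The right
side is the image of $m\ot h(x\ot y)$, so $\rho$ is well defined. If $M$ is
also stable, then coassociativity of the coaction gives
\begin{equation}\label{period}
\rho^{n+1}[m,v]=[m\sw0,m\sw{-1}v]=[m\sw0m\sw{-1},v]=[m,v].
\end{equation}
Let $d_i$ apply $\varepsilon$, and $s_i$ apply $\Delta$, to slot $i$. These
maps are $H$-linear, and by the coalgebra axioms they make $K_\bullet(C)$
simplicial. For $i\ge1$ they act only on $y$ in (\ref{rho}), and $\rho$ merely
moves $y$ one slot to the left. So $\rho d_i=d_{i-1}\rho$ and
$\rho s_i=s_{i-1}\rho$. Lemma~\ref{test} now gives a cocyclic module, whose
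operators are exactly (\ref{ops}).

Conversely, suppose that $\rho$ is well defined on $K_1(H)$. The map
\begin{equation}\label{lambda}
\lambda:K_1(H)\to H\ot M,\qquad\lambda[m,a\ot b]=S(a\sw2)b\ot ma\sw1,
\end{equation}
is well defined, because
$S(h\sw2a\sw2)h\sw3b\ot mh\sw1a\sw1=S(a\sw2)b\ot mha\sw1$. Applying
$\lambda\rho$ to the two sides of $[mh,1\ot1]=[m,h\sw1\ot h\sw2]$ gives the
two sides of (\ref{ayd}).
\end{proof}

\noindent
For $C=H$ and $M$ one-dimensional, this is the cocyclic module of Connes and
Moscovici. Stability cannot be dropped, since on $K_0(H)\cong M$ the operator
$\tau_0$ is $m\mapsto m\sw0m\sw{-1}$.

Next let $A$ be a {\em module algebra}, that is, an algebra and left
$H$-module whose product and unit are $H$-linear. In \cite{hkrs} an
$n$-cochain is a functional $f$ on $M\ot A^{\ot(n+1)}$ with
$f(mh\sw1\ot S(h\sw2)v)=\varepsilon(h)f(m\ot v)$. Such an $f$ satisfies
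$f(mh\ot v)=f(mh\sw1\ot S(h\sw2)h\sw3v)=f(m\ot hv)$, and the converse is
immediate. So the $n$-cochains form the dual space $K_n(A)^*$. For
$0\le i\le n$, let $u_i:A^{\ot n}\to A^{\ot(n+1)}$ insert $1$ as slot $i$, and
let $\mu_i:A^{\ot(n+2)}\to A^{\ot(n+1)}$ multiply slots $i$ and $i+1$. By the
algebra axioms these maps satisfy the cosimplicial identities.

\begin{theorem}[{\cite[Theorem 2.2]{hkrs}}]\label{alg}
Let $M$ be stable anti-Yetter-Drinfeld. Then $\{K_n(A)^*\}_{n\ge0}$ is a
cocyclic module with
\[
(\tau f)[m,y\ot a]=f[m\sw0,S^{-1}(m\sw{-1})a\ot y],\qquad
y\in A^{\ot n},\ a\in A,
\]
and with $\delta_if=f\mu_i$ $(0\le i\le n)$, $\delta_{n+1}f=\tau(f\mu_0)$,
$\sigma_jf=fu_{j+1}$.
\end{theorem}

\begin{proof}
The computations (\ref{descent}) and (\ref{period}) hold for any module $V$,
so $\rho$ is defined on $K_n(A)$ and $\rho^{n+1}=\id$. It sends
$[m\sw0,S^{-1}(m\sw{-1})a\ot y]$ to
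$[m\sw0,y\ot m\sw{-1}S^{-1}(m\sw{-2})a]=[m,y\ot a]$. Hence
$\tau f=f\rho^{-1}$. As before, $\rho u_i=u_{i-1}\rho$ and
$\rho\mu_i=\mu_{i-1}\rho$ for $i\ge1$. Apply Lemma~\ref{test} with
$d_if=fu_i$ and $s_if=f\mu_i$.
\end{proof}

\noindent
The case $H=k=M$ is the usual cocyclic module of $A$. When
$\mathbb Q\subseteq k$, the cyclic cohomology of a cocyclic module is the
cohomology of $\sum_i(-1)^i\delta_i$ on the subspaces
$\mathrm{Ker}(\tau_n-(-1)^n)$. In the three cases above it is denoted by
$HC^n_H(C,M)$, $HC^n_H(A,M)$ and $HC^n(A)$. In degree zero it consists of the
elements $z$ with $\delta_0z=\delta_1z$.

\begin{proposition}[{\cite[Proposition 2.3]{hkrs}}]
Let $\mathbb Q\subseteq k$ and let $M$ be stable anti-Yetter-Drinfeld. Let a
linear map $C\ot A\to A$ satisfy $c(ab)=(c\sw1a)(c\sw2b)$,
$c1=\varepsilon(c)1$ and $h(ca)=(hc)a$. Then the formulas
\begin{align*}
([m,c_0\ot\dots\ot c_n]\#f)(a_0\ot\dots\ot a_n)
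&=f[m,(c_0a_0)\cdots(c_na_n)],\\
([m,c]\#f)(a_0\ot\dots\ot a_n)
&=f[m,c\sw1a_0\ot\dots\ot c\sw{n+1}a_n]
\end{align*}
induce, respectively, maps
\[
HC^n_H(C,M)\ot HC^0_H(A,M)\to HC^n(A),\qquad
HC^0_H(C,M)\ot HC^n_H(A,M)\to HC^n(A).
\]
\end{proposition}

\begin{proof}
For $\xi=[m,c_0\ot\dots\ot c_n]$ and $f\in K_n(A)^*$, put
\begin{equation}\label{star}
(\xi*f)(a_0\ot\dots\ot a_n)=f[m,c_0a_0\ot\dots\ot c_na_n].
\end{equation}
This is well defined because $h(ca)=(hc)a$. For the same reason,
\[
(\tau\xi*\tau f)(a_0\ot\dots\ot a_n)
=f\rho^{-1}\rho[m,c_0a_n\ot c_1a_0\ot\dots\ot c_na_{n-1}],
\]
so that $\tau\xi*\tau f=\tau(\xi*f)$. The rule for $c(ab)$ gives
$\delta_0\xi*\delta_0f=\delta_0(\xi*f)$. Since
$\delta_i=\tau^{-i}\delta_0\tau^i$, the same holds for every coface.

Now let $\delta_0z=\delta_1z$ in degree zero of either complex, and put
$z_n=\delta_0^nz$. By induction from $\delta_i\delta_0=\delta_0\delta_{i-1}$,
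every coface sends $z_n$ to $z_{n+1}$. Also
$\tau z_{n+1}=\delta_{n+1}z_n=z_{n+1}$, and $\tau z_0=z_0$. Thus
$\xi\mapsto\xi*z_n$, respectively $f\mapsto z_n*f$, commutes with $\tau$ and
all cofaces, and so passes to cyclic cohomology. These two maps are the stated
formulas.
\end{proof}

\section{Comodule algebras}

Finally, let $A$ be a right comodule algebra, so that $u_i$ and $\mu_i$ are
colinear. Let $M$ be a right module and right comodule, and $N$ a left module
and left comodule. For these sides, being stable anti-Yetter-Drinfeld means
\begin{align*}
(mh)\sw0\ot(mh)\sw1&=m\sw0h\sw2\ot S^{-1}(h\sw1)m\sw1h\sw3,
&m\sw0m\sw1&=m,\\
(hw)\sw{-1}\ot(hw)\sw0&=h\sw1w\sw{-1}S^{-1}(h\sw3)\ot h\sw2w\sw0,
&w\sw{-1}w\sw0&=w,
\end{align*}
for $m\in M$ and $w\in N$. We consider the space $\Hom^H(A^{\ot(n+1)},M)$ of
colinear maps, and the cotensor product $A^{\ot(n+1)}\square_HN$. The latter
consists of the sums $v\ot w$ with
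$v\sw0\ot v\sw1\ot w=v\ot w\sw{-1}\ot w\sw0$. For $y\in A^{\ot n}$ and
$a\in A$, put
\[
(\tau f)(y\ot a)=f(a\sw0\ot y)\,a\sw1,\qquad
t(y\ot a\ot w)=a\sw0\ot y\ot a\sw1w.
\]

\begin{theorem}[{\cite[Theorem 3.1]{hkrs}}]
Let $M$ and $N$ be stable anti-Yetter-Drinfeld. Then
$\{\Hom^H(A^{\ot(n+1)},M)\}_{n\ge0}$ is a cocyclic module with operator
$\tau$, cofaces $f\mapsto f\mu_i$ and $f\mapsto\tau(f\mu_0)$, and
codegeneracies $f\mapsto fu_{j+1}$. Likewise,
$\{A^{\ot(n+1)}\square_HN\}_{n\ge0}$ is a cyclic module with operator $t$,
faces $\mu_i$ and $\mu_0t$, and degeneracies $u_{j+1}$.
\end{theorem}

\begin{proof}
For colinear $f$, the coaction of $M$ sends $(\tau f)(y\ot a)$ to
\[
f(a\sw0\ot y\sw0)a\sw3\ot S^{-1}(a\sw2)a\sw1y\sw1a\sw4
=(\tau f)(y\sw0\ot a\sw0)\ot y\sw1a\sw1,
\]
so $\tau f$ is colinear. Moreover,
$(\tau^{n+1}f)(v)=f(v\sw0)v\sw1=f(v)\sw0f(v)\sw1=f(v)$.

For a sum $y\ot a\ot w$ in the cotensor product, the coaction of $N$ sends
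$t(y\ot a\ot w)$ to
\begin{align*}
a\sw0\ot y\ot a\sw1w\sw{-1}S^{-1}(a\sw3)\ot a\sw2w\sw0
&=a\sw0\ot y\sw0\ot a\sw1y\sw1a\sw4S^{-1}(a\sw3)\ot a\sw2w\\
&=a\sw0\ot y\sw0\ot a\sw1y\sw1\ot a\sw2w,
\end{align*}
so $t$ preserves the cotensor product. On it,
$t^{n+1}(v\ot w)=v\sw0\ot v\sw1w=v\ot w\sw{-1}w\sw0=v\ot w$.

Both operators only shift $y$ by one slot, which gives the other relations in
(\ref{hyp}). Lemma~\ref{test} applies to $d_if=fu_i$, $s_if=f\mu_i$ and
$\tau$, and, in the opposite category of vector spaces, to $u_i$, $\mu_i$
and $t$.
\end{proof}

\end{document}
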